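\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Melnikov Realization by One Residue: A Short Proof of Hilbert Number Lower Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The Hilbert number $H(d)$ measures how many limit cycles a planar polynomial
vector field of degree $d$ can have. Qin and Sun proved
$H(d)=\Omega(d^2\ln^2d)$ by constructing
$4r^2\cdot3^{2r-2}-(3^r-1)^2$ hyperbolic limit cycles in degree
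$4\cdot3^r-5$, for every $r\geq2$. Lundberg has since obtained lower bounds of
orders $d^3$ and $d^4$.

We give a short proof of the theorem of Qin and Sun, for all $r\geq2$, using
one explicit family of vector fields. As in Lundberg's work, the Melnikov
function comes from a single moving zero of a polynomial. Here that polynomial
is a real sum $\sum_j\eps^{j^2}c_j(h)z^j$. The intermediate value theorem shows
that all but two of its zeros are real, and a quadratic equation describes the
other two. The argument yields $H(d)\geq(d-30)^3/216$ for $d\geq31$.
\end{abstract}

\section{Introduction}

For real polynomials $P$ and $Q$ in two variables, let $\pi(P,Q)$ count the
limit cycles, or isolated periodic orbits, of
\[
 \dot x=P(x,y),\qquad \dot y=Q(x,y).
\]
The second part of Hilbert's 16th problem~\cite{Hil02} concerns the quantity
\[
 H(d):=\sup\{\pi(P,Q):\deg P\leq d,\ \deg Q\leq d\}.
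\]
Its history is surveyed in~\cite{Ily02}.

Lower bounds of order $d^2$ go back to Otrokov~\cite{Otr54} in 1954.
Christopher and Lloyd~\cite{CL95} reached the order $d^2\ln d$ by repeated
fourfold replication. The leading constant was improved by Itenberg and
Shustin~\cite{IS00} and by Han and Li~\cite{HL12}, among others.

In October 2026, Qin and Sun~\cite{QS26} gained a second logarithm:
\[
 H(d)=\Omega(d^2\ln^2d).
\]
They perturb a Chebyshev Hamiltonian with a grid of centers. Their proof
combines two $3$-adic filtrations, a hierarchy of weights, and a rank theorem
based on Borel transforms and Gauss's connection formula. Liu, Qin, and
Sun~\cite{LQS26} then proved $H(d)=\Omega(d^{2.221004})$ by an iteration with a
computer-assisted step.

Most recently, Lundberg~\cite{Lun26} proved
\[
 H(4m+1)\geq4m^2,\qquad H(8m+3)\geq m^3,\qquad H(12m)\geq m^4
 \qquad(m\geq2),
\]
all with hyperbolic cycles. These are his Example~2, Theorem~2, and Theorem~1,
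respectively. The first bound covers the cases $r=2,3$ of the theorem of Qin
and Sun, and the second covers $r\geq4$; see Table~\ref{tab:counts}. Together
they give the simplest earlier proof of that theorem known to us.

\begin{table}[htbp]
\centering
\caption{Numbers of hyperbolic limit cycles in degree at most $d=4\cdot3^r-5$.}
\label{tab:counts}
\begin{tabular}{ccccccc}
\hline
$r$ & $d$ & \cite{QS26} & \cite[Ex.~2]{Lun26} & \cite[Thm.~2]{Lun26}
 & \cite[Thm.~1]{Lun26} & Theorem~\ref{thm:main}\\
\hline
2 & 31 & 80 & 196 & 27 & 16 & 90\\
3 & 103 & 2240 & 2500 & 1728 & 4096 & 4488\\
4 & 319 & 40256 & 24964 & 59319 & 456976 & 144690\\
\hline
\end{tabular}
\end{table}

Our aim is a simpler proof, with one construction for every $r$. The second
assertion below is \cite[Theorem~1.1]{QS26}.

\begin{theorem}[Main theorem]\label{thm:main}
For each even integer $\ell\geq2$, some real planar polynomial vector field of
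degree at most $12\ell+7$ has at least
\[
 \ell(2\ell+1)(4\ell+1)
\]
hyperbolic limit cycles. In particular, for each integer $r\geq2$, some such
field of degree at most $4\cdot3^r-5$ has at least
\begin{equation}\label{eq:target}
 4r^2\cdot3^{2r-2}-(3^r-1)^2
\end{equation}
distinct hyperbolic limit cycles, so that $H(4\cdot3^r-5)$ is at least
\eqref{eq:target}.
\end{theorem}

\begin{corollary}\label{cor:all}
If $d\geq31$, then $H(d)\geq(d-30)^3/216$.
\end{corollary}

We take the general scheme from Lundberg~\cite{Lun26}, which is the closest
earlier work. The unperturbed orbits are circles, traversed with angular speed
$|F(z,h)|^2$, where $h$ is the energy. The polynomial $F(\cdot,h)$ has one zero
inside the circle, and this zero determines the Melnikov function. The use of
widely separated scales to make the zero move back and forth many times also
appears in~\cite{Lun26}. Earlier, Gasull, Prohens, and Torregrosa~\cite{GPT08}
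had evaluated such integrals for speeds with fixed isolated zeros.

The simplification lies in the choice of $F$. We use a real polynomial whose
$j$th coefficient has size $\eps^{j^2}$. It is classical, from the work of
Hardy, Petrovitch, and Hutchinson, that positive coefficients decaying this
fast force all zeros to be real; see~\cite{Hut23,KS13}. We let the $k$th
coefficient pass through zero. Two zeros then leave the real axis, travel along
approximate semicircles about the origin, and return to the axis on the other
side. Meanwhile the residue of $1/F$ at the upper zero makes $k-1$ half-turns,
and each half-turn produces a limit cycle. With $m$ coefficients, each
vanishing at $\ell$ energies, this gives about $\ell m^2/2$ cycles in degree
$O(m+\ell)$.

Lundberg's cubic construction builds its moving zero from a Blaschke product,
isolates it by Rouch\'e's theorem, and tracks it through M\"obius estimates. It
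then evaluates an auxiliary harmonic polynomial at that zero, repeats the motion
by a Chebyshev substitution, and obtains simple zeros from Sard's theorem. Here
these steps are replaced by the rescaling identity \eqref{eq:rescale}, which
gives both the uniqueness of the zero and an explicit limit for the Melnikov
function. Beyond elementary calculus, we use only the residue theorem, the
implicit function theorem, and analytic dependence of solutions on parameters.

Section~\ref{sec:residue} converts zeros of a residue into limit cycles.
Section~\ref{sec:polynomial} introduces $F$ and counts these zeros.
Theorem~\ref{thm:main} and Corollary~\ref{cor:all} are deduced in
Section~\ref{sec:proof}.

\section{A residue realization theorem}\label{sec:residue}

Let $F\in\R[z,h]$. The variable $z$ is complex and $h$ is real, and the upper
half-plane always means $\{\Im z>0\}$. Call a number $h_*>0$
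\emph{admissible} for $F$ if the following two conditions hold.

\begin{enumerate}
\item[(1)] \emph{One upper zero}: for all $h$ near $h_*$, the polynomial
$F(\cdot,h)$ has exactly one zero $t(h)$ in the upper half-plane, counted with
multiplicity. Being simple, this zero is analytic in $h$.
\item[(2)] \emph{Transversality}: $h_*$ is a simple zero of
\[
 R(h)=\Im\frac1{F_z(t(h),h)}.
\]
\end{enumerate}

The next proof is the usual Poincar\'e--Pontryagin argument~\cite{CLT24},
written out for circles large enough to enclose the upper zero.

\begin{theorem}[Residue realization]\label{thm:residue}
Suppose that $F$ has degree at most $m$ in $z$ and at most $\ell$ in $h$, and
has $N$ distinct admissible values. Fix a sufficiently large $L>0$. Then, for
all sufficiently small real $\mu\neq0$, the system
\begin{equation}\label{eq:field}
 \dot w=i\bigl(|f|^2w+\mu f\bigr),\qquad
 f=F\bigl(w+iL,\;L^2-|w|^2\bigr),\qquad w=x+iy,
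\end{equation}
is a real polynomial vector field in $(x,y)$ of degree at most $2m+4\ell+1$
with at least $N$ hyperbolic limit cycles.
\end{theorem}

\begin{proof}
The function $f$ is a complex-valued polynomial in $(x,y)$ of degree at most
$m+2\ell$, which gives the degree bound.

Put $z=w+iL$ and $h=L^2-|w|^2$. For $0<h<L^2$, the level curve of $h$ is the
circle $\Gamma_h=\{|z-iL|^2=L^2-h\}$. This circle and its interior lie in the
upper half-plane. A point $t$ is inside $\Gamma_h$ exactly when
\[
 |t|^2+h<2L\Im t.
\]
Choose $L$ so large that $h_*<L^2$ and this inequality holds at
$(t(h_*),h_*)$, for each of the $N$ admissible values $h_*$. By~(1), for $h$
near such a value, $F(\cdot,h)$ has no zero on $\Gamma_h$, and $t(h)$ is its
only zero inside.

With $\theta=\arg w$, equation \eqref{eq:field} gives
\[
 \dot h=-2\Re(\bar w\dot w)=-2\mu\Im(w\bar f),\qquad
 \dot\theta=\Im(\dot w/w)=|f|^2+\mu\Re(f/w).
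\]
Near $\Gamma_{h_*}$ and for small $\mu$, we therefore have $\dot\theta>0$ and
\[
 \frac{dh}{d\theta}=-2\mu\Im\frac wf+O(\mu^2),
\]
with an analytic right-hand side. Hence the return map on the ray $\theta=0$
is $h\mapsto h+\mu D(h,\mu)$, with $D$ analytic near $(h_*,0)$. Since
$dz=iw\,d\theta$ on $\Gamma_h$, the residue theorem gives
\[
 D(h,0)=-2\Im\int_0^{2\pi}\frac wf\,d\theta
 =-2\Im\left(\frac1i\oint_{\Gamma_h}\frac{dz}{F(z,h)}\right)
 =-4\pi R(h).
\]
By~(2) and the implicit function theorem, $D(\cdot,\mu)$ has a zero that tends
to $h_*$ as $\mu\to0$. This is a fixed point of the return map with multiplier
$1-4\pi\mu R'(h_*)+O(\mu^2)$. For small $\mu\neq0$ the multiplier is positive
and different from $1$, so the orbit is a hyperbolic limit cycle. The $N$
cycles tend to disjoint circles as $\mu\to0$, and are therefore distinct for
small $\mu$.
\end{proof}

\section{A real polynomial with one moving pair of zeros}\label{sec:polynomial}

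Fix an integer $m\geq3$ and an even integer $\ell\geq2$. For $0\leq j\leq m$,
let $B_j=\{j\ell+1,\ldots,j\ell+\ell\}$. For $\eps>0$, define
\begin{equation}\label{eq:F}
 F(z,h)=\sum_{j=0}^m\eps^{j^2}c_j(h)z^j,\qquad
 c_j(h)=\prod_{b\in B_j}(h-b).
\end{equation}
The sets $B_j$ are disjoint blocks of consecutive integers, and $\ell$ is even.
Thus, for $b\in B_k$,
\begin{equation}\label{eq:signs}
 c_k(b)=0,\qquad c_k'(b)\neq0,\qquad c_j(b)>0\quad(j\neq k).
\end{equation}
Completing the square in the exponent of $\eps$ gives, for $0\leq p\leq m$,
\begin{equation}\label{eq:rescale}
 \eps^{p^2}F(\eps^{-2p}u,h)=\sum_{j=0}^m\eps^{(j-p)^2}c_j(h)u^j.
\end{equation}

\begin{lemma}[At most one upper zero]\label{lem:real}
Let $1\leq k<m$ and $b\in B_k$. If $|h-b|$ and $\eps$ are small enough, then
$F(\cdot,h)$ has at most one zero in the upper half-plane, counted with
multiplicity.
\end{lemma}

\begin{proof}
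At $u=-1$, the right-hand side of \eqref{eq:rescale} tends to $(-1)^pc_p(b)$
as $(h,\eps)\to(b,0)$. By \eqref{eq:signs}, the number $F(-\eps^{-2p},h)$ then
has sign $(-1)^p$ for every $p\neq k$. So $F(\cdot,h)$ vanishes in each of the
$m-2$ disjoint intervals
\[
 \bigl(-\eps^{-2p},\,-\eps^{-2(p-1)}\bigr),\qquad
 1\leq p\leq m,\quad p\neq k,k+1.
\]
At most two zeros remain, and nonreal zeros come in conjugate pairs.
\end{proof}

\begin{proposition}[Admissible values]\label{prop:count}
For all sufficiently small $\eps>0$, the polynomial \eqref{eq:F} has at least
$\ell\binom{m-1}2$ admissible values.
\end{proposition}

\begin{proof}
Fix $2\leq k<m$ and $b\in B_k$. We find $k-1$ admissible values within
$O(\eps)$ of $b$. By \eqref{eq:rescale} and $c_k(b)=0$, the function
\[
 G(u,s,\eps)=\eps^{k^2-1}F(\eps^{-2k}u,\,b+\eps s)
\]
is a polynomial in $(u,s,\eps)$, and
\[
 G(u,s,0)=u^{k-1}(\alpha+\beta su+\gamma u^2),\qquad
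 \alpha=c_{k-1}(b),\quad\beta=c_k'(b),\quad\gamma=c_{k+1}(b).
\]
Here $\alpha,\gamma>0$ and $\beta\neq0$, by \eqref{eq:signs}. Put
$\kappa=\sqrt{\alpha/\gamma}$ and substitute
$s=-(2\gamma\kappa/\beta)\cos\psi$, with $0<\psi<\pi$. Then
\[
 G(u,s,0)=\gamma u^{k-1}(u-\kappa e^{i\psi})(u-\kappa e^{-i\psi}).
\]
At the simple zero $u=\kappa e^{i\psi}$ we have
$G_u=2i\gamma\kappa^ke^{i(k-1)\psi}\sin\psi$, and hence
\begin{equation}\label{eq:cosine}
 \Im\frac1{G_u}=-\frac{\cos((k-1)\psi)}{2\gamma\kappa^k\sin\psi}.
\end{equation}
This function of $\psi$ has $k-1$ simple zeros in $(0,\pi)$.

Let $\psi_0$ be one of them. The implicit function theorem continues
$\kappa e^{i\psi}$ to a simple zero $u(\psi,\eps)$ of $G$ in the upper
half-plane, analytic near $(\psi_0,0)$. Along this zero, $\Im(1/G_u)$ is
analytic in $(\psi,\eps)$ and equals \eqref{eq:cosine} at $\eps=0$. For small
$\eps$ it therefore has a simple zero $\psi_\eps$, with $\psi_\eps\to\psi_0$ as
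$\eps\to0$.

For small $\eps>0$, the map $\psi\mapsto h=b+\eps s$ is injective with nonzero
derivative. The point $t=\eps^{-2k}u(\psi,\eps)$ is a zero of $F(\cdot,h)$ in
the upper half-plane, so Lemma~\ref{lem:real} gives condition~(1) at the value
of $h$ corresponding to $\psi_\eps$. Since $G_u=\eps^{k^2-2k-1}F_z$,
condition~(2) holds there as well. This gives $k-1$ distinct admissible values
within $O(\eps)$ of the positive integer $b$.

There are finitely many pairs $(k,b)$, and their integers $b$ are distinct. For
small $\eps$ we thus obtain $\ell\sum_{k=2}^{m-1}(k-1)=\ell\binom{m-1}2$
distinct admissible values.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

The parameters are selected from left to right in
\[
 (\ell,m)\longrightarrow\eps\longrightarrow L\longrightarrow\mu.
\]
Proposition~\ref{prop:count} supplies $\eps$, and Theorem~\ref{thm:residue}
supplies $L$ and $\mu$.

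\subsection{Counting and degree bounds}

Let $\ell\geq2$ be even and take $m=4\ell+3$. With $F$ as in \eqref{eq:F}, the
field \eqref{eq:field} has degree at most $2m+4\ell+1=12\ell+7$, and at least
\[
 \ell\binom{4\ell+2}2=\ell(2\ell+1)(4\ell+1)>8\ell^3
\]
hyperbolic limit cycles. This is the first assertion of
Theorem~\ref{thm:main}.

For the second, take $\ell=3^{r-1}-1$. This number is even, and
$12\ell+7=4\cdot3^r-5$. If $r=2$, we have $90$ cycles, while
\eqref{eq:target} equals $80$. If $r\geq3$, then
\[
 8\ell^3>4r^2\cdot3^{2r-2}.
\]
Indeed, this reads $4096>2916$ at $r=3$. Passing from $r$ to $r+1$ multiplies
the left side by more than $27$ and the right side by $9(1+1/r)^2\leq16$. So
the number of cycles exceeds \eqref{eq:target} for every $r\geq2$. \qed

\paragraph{A finite example.}
For $r=2$, the field of degree $31$ with at least $90$ hyperbolic limit cycles
is \eqref{eq:field} with
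\[
 F(z,h)=\sum_{j=0}^{11}\eps^{j^2}(h-2j-1)(h-2j-2)\,z^j.
\]

\subsection{Proof of Corollary~\ref{cor:all}}

Given $d\geq31$, let $\ell\geq2$ be the largest even integer with
$12\ell+7\leq d$. Then $d\leq12\ell+30$, and Theorem~\ref{thm:main} gives
$H(d)\geq8\ell^3\geq(d-30)^3/216$. \qed

\section*{AI-assistance disclosure}

This paper was written by an AI system. The proof uses no computer calculation
and has not been formalized.

\section*{Remark}

Cubic growth of $H(d)$ is due to Lundberg, and his quartic bound is stronger
than Corollary~\ref{cor:all} for large $d$. The contribution here is the
explicit family \eqref{eq:field}, \eqref{eq:F} and the short proof that it
allows.

\begingroup
\small
\begin{thebibliography}{GPT08}

\bibitem[CL95]{CL95}
C.~J. Christopher and N.~G. Lloyd.
Polynomial systems: a lower bound for the Hilbert numbers.
\emph{Proc. Roy. Soc. London Ser. A}, 450:219--224, 1995.

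\bibitem[CLT24]{CLT24}
C.~Christopher, C.~Li, and J.~Torregrosa.
\emph{Limit Cycles of Differential Equations}.
Birkh\"auser, second edition, 2024.

\bibitem[GPT08]{GPT08}
A.~Gasull, R.~Prohens, and J.~Torregrosa.
Bifurcation of limit cycles from a polynomial non-global center.
\emph{J. Dynam. Differential Equations}, 20:945--960, 2008.

\bibitem[Hil02]{Hil02}
D.~Hilbert.
Mathematical problems.
\emph{Bull. Amer. Math. Soc.}, 8:437--479, 1902.

\bibitem[HL12]{HL12}
M.~Han and J.~Li.
Lower bounds for the Hilbert number of polynomial systems.
\emph{J. Differential Equations}, 252:3278--3304, 2012.

\bibitem[Hut23]{Hut23}
J.~I. Hutchinson.
On a remarkable class of entire functions.
\emph{Trans. Amer. Math. Soc.}, 25:325--332, 1923.

\bibitem[Ily02]{Ily02}
Yu.~Ilyashenko.
Centennial history of Hilbert's 16th problem.
\emph{Bull. Amer. Math. Soc. (N.S.)}, 39:301--354, 2002.

\bibitem[IS00]{IS00}
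I.~Itenberg and E.~Shustin.
Singular points and limit cycles of planar polynomial vector fields.
\emph{Duke Math. J.}, 102:1--37, 2000.

\bibitem[KS13]{KS13}
V.~P. Kostov and B.~Shapiro.
Hardy--Petrovitch--Hutchinson's problem and partial theta function.
\emph{Duke Math. J.}, 162:825--861, 2013.

\bibitem[LQS26]{LQS26}
J.~Liu, C.~Qin, and X.~Sun.
A power lower bound for the Hilbert numbers of planar polynomial vector fields.
arXiv:2611.37789, 2026.

\bibitem[Lun26]{Lun26}
E.~Lundberg.
A quartic lower bound for the Hilbert number.
arXiv:2612.01169, 2026.

\bibitem[Otr54]{Otr54}
N.~F. Otrokov.
On the number of limit cycles of a differential equation in the neighborhood of
a singular point.
\emph{Mat. Sb. (N.S.)}, 34(76):127--144, 1954.

\bibitem[QS26]{QS26}
C.~Qin and X.~Sun.
Hierarchical Melnikov realization: logarithmic factor improvement to Hilbert
number lower bounds.
arXiv:2610.12218, 2026.

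\end{thebibliography}
\endgroup

\end{document}
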